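\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dB}{\dot B}
\newcommand{\Dj}{\dot\Delta_j}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The damped Euler--Riesz system: a short proof]
{The pressureless damped Euler--Riesz system in critical spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chi, Shou and Xu on
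global well-posedness for the pressureless damped Euler--Riesz system in
$\R^d$, for small data in critical hybrid $L^p$--$L^2$ Besov spaces. One
estimate for the equation linearized about a solution yields the top-order
bound, the convergence of viscous approximations and uniqueness. No local
theory for the inviscid system is invoked, and the hybrid commutator bounds
all come from one finite-difference identity. The threshold between low and
high frequencies is arbitrary. Their decay theorem follows from the same
estimates, with faster rates for the higher derivatives.
\end{abstract}

\maketitle

\section{Introduction}

A cloud of particles that repel each other through a Riesz potential and are
slowed by friction is described on the macroscopic scale by
\begin{equation}\label{ER0}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)
 =-\rho u-\rho\nabla\Lambda^{\alpha-d}(\rho-1).
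\end{aligned}\right.
\end{equation}
Here $x\in\R^d$, $d\ge1$, $\Lambda=(-\Delta)^{1/2}$ and $d-2<\alpha<d$. The
friction coefficient, the interaction strength and the background density
have been scaled to $1$. We study solutions close to $(\rho,u)=(1,0)$. For
the mean-field derivation of the undamped model, see Serfaty \cite{Se}.

Choi and Jeong \cite{CJe} developed the local theory of Euler--Riesz systems
in Sobolev spaces. Choi and Jung \cite{CJu} constructed global solutions of
\eqref{ER0} for small data with more than $d/2+2$ derivatives in $L^2$.
For the damped Euler equations with pressure, Xu and Kawashima \cite{XK}
reached the critical regularity $d/2+1$, and Crin-Barat and Danchin
\cite{CD1,CD2} showed that the low frequencies may be measured in $L^p$ with
$p>2$. Later developments of this hybrid framework can be found in
\cite{Da,SXZ,ZSL}.

Chi, Shou and Xu \cite{CSX} carried the hybrid framework over to
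\eqref{ER0} and proved global well-posedness and decay at critical
regularity. Theirs is the only proof of these results that we know. At low
frequencies it uses an effective velocity, a sufficiently small threshold,
and a lower bound for the fractional Laplacian in $L^p$. At high
frequencies it uses a paralinearized energy estimate with six commutators,
together with a hybrid commutator lemma quoted from \cite{CD1,CD2}. Local
existence and uniqueness are quoted from a separate paper.

Our purpose is to prove the same results more simply, including existence
and uniqueness. From Littlewood--Paley theory we assume only Bernstein's
inequalities, the completeness of $\dB^{d/p}_{p,1}$ and, for the decay
theorem, Bony's decomposition.

\subsection{Reformulation and spectral behavior}

Put $s=\frac{\alpha-d+2}{2}\in(0,1)$ and $a=\rho-1$. The Cauchy problem
becomes
\begin{equation}\label{ER}
\left\{\begin{aligned}
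&\partial_ta+\dv u=-\dv(au),\\
&\partial_tu+u+\nabla\Lambda^{2s-2}a=-u\cdot\nabla u,\\
&(a,u)|_{t=0}=(a_0,u_0).
\end{aligned}\right.
\end{equation}
For $W=(a,u)$ and $V=(b,v)$ let $LW=(\dv u,\,u+\nabla\Lambda^{2s-2}a)$ and
\begin{equation}\label{B}
\begin{aligned}
B(V,W)&=\big(\dv(bu+av),\ v\cdot\nabla u+u\cdot\nabla v\big)\\
&=\partial_k(v^kW)+\big(\dv(bu),\ u\cdot\nabla v-u\dv v\big),
\end{aligned}
\end{equation}
with summation over $k$. The map $B$ is symmetric, and the second line
makes sense when $V$ is Lipschitz and $W$ is bounded. With $U=(a,u)$, the
system in \eqref{ER} is the case $\eps=0$ of
\begin{equation}\label{visc}
\partial_tU+LU+\tfrac12B(U,U)=\eps\Delta U,\qquad 0\le\eps\le1 .
\end{equation}

The linear flow $\partial_tU+LU=0$ has an explicit Lyapunov functional. Let
$w=\nabla\Lambda^{-2}a$, and let $\Pi=-\nabla\Lambda^{-2}\dv$ be the
orthogonal projector onto gradients. Then $\partial_tw=\Pi u$ and
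$\partial_tu=-u-\Lambda^{2s}w$. For $U\in L^2$ with spectrum in an annulus,
define
\begin{equation}\label{Q}
Q(U)=\|\Lambda^sw\|_{L^2}^2+\tfrac12\|u\|_{L^2}^2+\tfrac12\|u+w\|_{L^2}^2
=\la MU,U\ra,
\end{equation}
where $M$ is the symmetric Fourier multiplier
\[
MU=\big(\Lambda^{2s-2}a+\tfrac12\Lambda^{-2}(a-\dv u),\ u+\tfrac12w\big).
\]
Differentiating $Q$ along the linear flow gives the identity
\begin{equation}\label{Qid}
-2\la MU,LU\ra=-\|\Lambda^sw\|_{L^2}^2-2\|u\|_{L^2}^2+\|\Pi u\|_{L^2}^2
\le-\|\Lambda^sw\|_{L^2}^2-\|u\|_{L^2}^2 .
\end{equation}
Thus a mode of frequency $\xi$ decays at a rate of at least
$c\min(1,|\xi|^{2s})$.

\subsection{Notations and functional spaces}

Fix an arbitrary threshold $J\in\Z$. Constants, including those implied by
$\lesssim$ and $\sim$, depend only on $d,p,s,J$ unless we say otherwise.

We use the dyadic decomposition of \cite[Chapter 2]{BCD}. We write
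$f_j=\Dj f=h^j*f$, where $h^j=2^{jd}h(2^j\cdot)$ and $\widehat h$ is smooth
and supported in $\{\frac34\le|\xi|\le\frac83\}$. We fix a real radial
$\psi\in \cC_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on this annulus.
The norm of $\dB^\theta_{p,r}$ is
$\|(2^{j\theta}\|f_j\|_{L^p})_j\|_{\ell^r}$.

Bernstein's inequalities \cite[Lemmas 2.1 and 2.2]{BCD} will be used freely.
If $f$ has spectrum in $\{|\xi|\lesssim2^j\}$ and $r_1\le r_2$, then
\[
\|\nabla^nf\|_{L^{r_2}}\lesssim2^{j(n+d/r_1-d/r_2)}\|f\|_{L^{r_1}}.
\]
If the spectrum is in $\{|\xi|\sim2^j\}$, then
$\|\nabla f\|_{L^r}\sim2^j\|f\|_{L^r}$, and a smooth homogeneous multiplier
of degree $m$ acts on such functions with $L^r$ norm $O(2^{jm})$.

The hybrid norms are
\[
\|f\|_{\theta,\tau}=\sum_{j<J}2^{j\theta}\|f_j\|_{L^p}
+\sum_{j\ge J}2^{j\tau}\|f_j\|_{L^2}.
\]
For a pair $F=(f,g)$ of a scalar and a vector field, set
\[
|F|_j=\begin{cases}
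2^{j(\frac dp-1)}\|f\|_{L^p}+2^{j\frac dp}\|g\|_{L^p},& j<J,\\
2^{j\frac d2}\|f\|_{L^2}+2^{j(\frac d2+1-s)}\|g\|_{L^2},& j\ge J.
\end{cases}
\]
Let $X$ and $Y$ be the Banach spaces of continuous $U=(a,u)$, vanishing at
infinity, with the norms
\begin{align*}
\|U\|_X&=\|a\|_{\frac dp-1,\frac d2+1}+\|u\|_{\frac dp,\frac d2+2-s}
\sim\sum_j(1+2^j)|U_j|_j,\\
\|U\|_Y&=\|a\|_{\frac dp-1,\frac d2}+\|u\|_{\frac dp,\frac d2+1-s}
=\sum_j|U_j|_j .
\end{align*}
So $Y$ has one derivative less than $X$ at high frequencies. A superscript
$+$ on any of these norms means that only the blocks $j\ge J-2$ are summed.
The dissipation is
\[
D=\|a\|_{\frac dp-1+2s,\frac d2+1}+\|u\|_{\frac dp,\frac d2+2-s}.
\]
For $p\ge2$, Bernstein's inequalities give
\begin{equation}\label{basic}
\begin{gathered}
\|U\|_{L^\infty}\lesssim\|U\|_{\dB^{d/p}_{p,1}}
\lesssim\|U\|_{\frac dp,\frac d2}\lesssim\|U\|_Y,\qquad
\|U\|_X\sim\|U\|_Y+\|\nabla U\|_Y,\\
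\|U\|_X^+\lesssim D\lesssim\|U\|_X,\qquad
|LU_j|_j\lesssim(1+2^j)|U_j|_j .
\end{gathered}
\end{equation}

\subsection{Main results}

The first statement is \cite[Theorem 1.1]{CSX}, for an arbitrary threshold.

\begin{theorem}\label{global}
Let $d\ge1$, $d-2<\alpha<d$, $J\in\Z$, and
\begin{equation}\label{p}
2\le p\le4\ \text{ if }d\le4,\qquad 2\le p\le\tfrac{2d}{d-2}\ \text{ if }d\ge5 .
\end{equation}
There are $\delta_0,C_0>0$ such that, for every $U_0=(a_0,u_0)\in X$ with
$\|U_0\|_X\le\delta_0$, problem \eqref{ER} has a global strong solution
$U\in\cC(\R_+;X)\cap\cC^1(\R_+;Y)$ with $1+a\ge\frac12$ and
\begin{equation}\label{main}
\sum_j(1+2^j)\sup_{t\ge0}|U_j(t)|_j+\int_0^\infty D\,dt\le C_0\|U_0\|_X .
\end{equation}
For every $T>0$, it is the only solution in $L^\infty(0,T;X)$.
\end{theorem}

\begin{remark}
In \cite{CSX} the threshold is a suitably small integer $J_1$, and the blocks
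$J_1-1$ and $J_1$ count as both low and high. Since $p\ge2$, those norms are
equivalent to ours with $J=J_1-1$. The two terms on the left of
\eqref{main} are then equivalent to the sum of the four
$\widetilde L^\infty_t$ norms and the sum of the four $L^1_t$ norms
estimated there.
\end{remark}

For the large-time behavior, write
$H=\sum_{j\ge J}2^j|U_j|_j$ for the high-frequency part of $\|U\|_X$.

\begin{theorem}\label{decay}
The constant $\delta_0$ in Theorem \ref{global} can be chosen so that the
following also holds. Let $-\frac dp-1\le\sigma_1<\frac dp-1$ and suppose
that
\[
\cX=\sup_{j<J}2^{j\sigma_1}\big(\|\Dj a_0\|_{L^p}+2^j\|\Dj u_0\|_{L^p}\big)
+H(0)<\infty .
\]
Then, for all $t\ge0$,
\begin{align}
\|a(t)\|_{\dB^\sigma_{p,1}}&\lesssim\cX(1+t)^{-\frac{\sigma-\sigma_1}{2s}},
&&\sigma_1<\sigma\le\tfrac dp+1,\label{da}\\
\|u(t)\|_{\dB^\sigma_{p,1}}&\lesssim
\cX(1+t)^{-\frac{\min(\sigma,d/p)+2s-1-\sigma_1}{2s}},
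&&\sigma_1+1<\sigma\le\tfrac dp+2-s,\label{du}\\
H(t)&\lesssim\cX(1+t)^{-\frac1s(\frac dp-1-\sigma_1)}.\label{dh}
\end{align}
The constants may depend on $\sigma$ and $\sigma_1$, but not on $\cX$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{CSX}. There the exponents for $a$ and $u$
stop growing at $\frac1{2s}(\frac dp-1-\sigma_1)$, so \eqref{da} is faster
for $\sigma>\frac dp-1$ and \eqref{du} is faster for $\sigma>\frac dp-2s$.
The condition $\sigma>\sigma_1+1$ must be understood in both cases of the
velocity estimate of \cite{CSX}, since otherwise $u_0$ need not lie in
$\dB^\sigma_{p,1}$.
\end{remark}

\subsection{Strategies}

The simplification has three sources.

First, at high frequencies we estimate only the equation linearized about a
small solution, and only in $Y$ (Lemma \ref{high}). Applied to $\nabla U$,
this is the top-order a priori bound. Applied to a difference of solutions,
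it gives both the convergence of the viscous approximations and uniqueness.
Since the energy \eqref{Q} is a single Fourier multiplier, the transport
term is disposed of by a single integration by parts.

Second, the errors made in localizing the nonlinearity are integrals of
products of two finite differences (Lemma \ref{comm}). H\"older's inequality
then suffices, and it explains \eqref{p}: if $\frac1p+\frac1q=\frac12$, that
condition says precisely that $q\ge\max(p,d)$.

Third, at low frequencies the scalar form of \eqref{Qid} bounds the kernel
of the linear flow in $L^1$. No effective velocity or small threshold is
needed.

The ingredients have well-known precedents. The functional setting is that
of \cite{CD1,CD2,CSX}. Weighting the energy by the density to cancel the
top-order coupling is done in \cite{CJe,CJu,CSX}, and the cross term in
\eqref{Q} is the usual one for partially dissipative systems \cite{SK,BZ}.
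The finite-difference identity is due to Constantin, E and Titi \cite{CET}.
Kernel bounds for the linear flow were used in the $L^p$ theory of the
compressible Navier--Stokes equations in \cite{ChD,CMZ}. Construction by
vanishing viscosity is classical \cite{Ka}, and the central role of the
linearized equation is emphasized in \cite{IT}. The decay proof combines
the propagation of a negative norm, as in \cite{GW,XX,CSX}, with Schonbek's
Fourier splitting \cite{Sc}.

Theorem \ref{global} is proved in Section \ref{S2} and Theorem \ref{decay}
in Section \ref{S3}. The bilinear estimates are proved in the Appendix.

\section{Proof of Theorem \ref{global}}\label{S2}

\subsection{A priori estimates}

\begin{proposition}\label{apriori}
There are $\eta\in(0,1]$ and $C_0\ge1$ with the following property. If
$0\le\eps\le1$ and $U\in\cC([0,T];X)$ solves \eqref{visc} with
$\|U\|_X\le\eta$ on $[0,T]$, then
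\begin{equation}\label{ap}
\sup_{[0,T]}\|U\|_X+\sum_j(1+2^j)\sup_{[0,T]}|U_j|_j
+\int_0^T\big(D+\sqrt\eps\,\|\Delta U\|_Y\big)\,dt\le C_0\|U(0)\|_X .
\end{equation}
\end{proposition}

The proof rests on one lemma for each frequency range.

\subsubsection{Low-frequency analysis}

\begin{lemma}\label{low}
Let $U\in\cC([0,T];X)$ solve \eqref{visc} and put $N=(au,\,u\cdot\nabla u)$.
For $j<J$,
\begin{multline*}
\sup_{[0,T]}\big(\|a_j\|_{L^p}+2^j\|u_j\|_{L^p}\big)
+\int_0^T\big(2^{2sj}\|a_j\|_{L^p}+2^j\|u_j\|_{L^p}\big)\,dt\\
\lesssim\|a_j(0)\|_{L^p}+2^j\|u_j(0)\|_{L^p}+2^j\int_0^T\|N_j\|_{L^p}\,dt .
\end{multline*}
\end{lemma}

\begin{proof}
The pair $Z=(a,-\dv u)$ solves
\[
(\partial_t-\eps\Delta)Z=A(\Lambda^{2s})Z+\big(-\dv(au),\dv(u\cdot\nabla u)\big),
\qquad A(\mu)=\begin{pmatrix}0&1\\-\mu&-1\end{pmatrix}.
\]
Along a solution $(x,y)$ of the differential equation with matrix $A(\mu)$,
\[
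\frac d{dt}\Big(\mu x^2+\tfrac12y^2+\tfrac12(x+y)^2\Big)=-\mu x^2-y^2 .
\]
Hence $|e^{tA(\mu)}|\lesssim e^{-c\mu t}$ for $\mu\ge0$ in a bounded set. As
$A$ is affine in $\mu$,
\[
\partial_\mu^ne^{tA}=n\int_0^te^{(t-t')A}\,(\partial_\mu A)\,
\partial_\mu^{n-1}e^{t'A}\,dt',
\]
and by induction $|\partial_\mu^ne^{tA}|\le C_nt^ne^{-c\mu t}$. So, for
$j<J$, the derivatives of order at most $d+1$ of
$\psi(\xi)e^{tA(2^{2sj}|\xi|^{2s})}$ are
$O\big((1+2^{2sj}t)^{d+1}e^{-c2^{2sj}t}\big)$. After decreasing $c$, the
inverse Fourier transform of this symbol therefore has $L^1$ norm
$O(e^{-c2^{2sj}t})$. By scaling, this bounds $e^{tA(\Lambda^{2s})}$ on the
$j$-th block in $L^p$.

The heat flow commutes with this operator and contracts $L^p$. Duhamel's
formula gives
\[
\|a_j(t)\|_{L^p}\lesssim e^{-c2^{2sj}t}\|Z_j(0)\|_{L^p}
+2^j\int_0^te^{-c2^{2sj}(t-t')}\|N_j\|_{L^p}\,dt',
\]
which yields the bounds for $a_j$. Those for $u_j$ follow from them, because
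the velocity equation gives
\[
2^j\|u_j(t)\|_{L^p}\lesssim e^{-t}2^j\|u_j(0)\|_{L^p}
+\int_0^te^{-(t-t')}\big(2^{2sj}\|a_j\|_{L^p}+2^j\|N_j\|_{L^p}\big)\,dt' .
\qedhere
\]
\end{proof}

\subsubsection{High-frequency analysis}

\begin{lemma}\label{high}
Let $\eta$ be small enough, and let $V\in\cC([0,T];X)$ solve \eqref{visc}
with $\|V\|_X\le\eta$. If $W\in\cC([0,T];Y)$ and $G\in L^1(0,T;Y)$ satisfy
\begin{equation}\label{lin}
\partial_tW+LW+B(V,W)=\eps\Delta W+G,
\end{equation}
then
\begin{multline*}
\sum_{j\ge J}\Big(\sup_{[0,T]}|W_j|_j+(1+\eps4^j)\int_0^T|W_j|_j\,dt\Big)\\
\lesssim\sum_{j\ge J}|W_j(0)|_j
+\int_0^T\big(\|V\|_X\|W\|_Y^++\|V\|_X^+\|W\|_Y+\|G\|_Y\big)\,dt .
\end{multline*}
\end{lemma}

\begin{proof}
Write $V=(b,v)$, $W=(a,u)$ and $w=\nabla\Lambda^{-2}a$, and fix $j\ge J$.
With the remainder $F^j$ of Lemma \ref{bil},
\begin{equation}\label{block}
\partial_tW_j=-LW_j-(\dv(bu_j),0)-\partial_k(v^kW_j)+\eps\Delta W_j+(G_j-F^j).
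\end{equation}
Set
\[
n_j=2^{j(s-1)}\|a_j\|_{L^2}+\|u_j\|_{L^2}=2^{-j(\frac d2+1-s)}|W_j|_j,
\qquad \cL_j=Q(W_j)+\int b|u_j|^2\,dx .
\]
Since $\|w_j\|_{L^2}\lesssim\|\Lambda^sw_j\|_{L^2}\sim2^{j(s-1)}\|a_j\|_{L^2}$
and $\|V\|_{W^{1,\infty}}\lesssim\eta$, we have
$\cL_j\sim Q(W_j)\sim n_j^2$.

The function $|u_j|^2$ is integrable and has compact spectrum, so only a
smooth low-frequency part of $b$ enters $\cL_j$. We may thus differentiate:
\[
\frac{d\cL_j}{dt}=2\la MW_j,\partial_tW_j\ra+2\la bu_j,\partial_tu_j\ra
+\int\big(\eps\Delta b-\dv((1+b)v)\big)|u_j|^2\,dx .
\]
We insert \eqref{block} and sort the terms into four groups.

\emph{Coupling.} By \eqref{Qid}, $-2\la MW_j,LW_j\ra\le-cn_j^2$. The other
contributions of the first two terms of \eqref{block} are
\[
\la 2\Lambda^{2s}w_j+w_j+\Pi u_j,\,bu_j\ra-2\la bu_j,\,u_j+\Lambda^{2s}w_j\ra .
\]
The terms with $\Lambda^{2s}w_j$ cancel, and the rest is $O(\eta n_j^2)$.

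\emph{Transport.} In the variables $Z=(2^{j(s-1)}a_j,u_j)$ we have
$Q(W_j)=\la M_jZ,Z\ra$, where $M_j$ has symbol $m_j(2^{-j}\xi)$ and
\[
m_j(\xi)=\psi(\xi)\begin{pmatrix}
|\xi|^{2s-2}+\frac12 2^{-2sj}|\xi|^{-2}&-\frac i2 2^{-sj}|\xi|^{-2}\xi^{\top}\\[1mm]
\frac i2 2^{-sj}|\xi|^{-2}\xi&\mathrm{Id}\end{pmatrix}.
\]
The $m_j$, $j\ge J$, form a bounded family in $\cC_c^\infty$. So the kernel
$K$ of $\partial_kM_j$ satisfies $\int|y||K(y)|\,dy\lesssim1$. The operator
$\partial_kM_j$ is skew-adjoint, and its commutator with $v^k$ has kernel
$K(x-y)(v^k(y)-v^k(x))$. Therefore
\[
2\big|\la M_jZ,\partial_k(v^kZ)\ra\big|
=\big|\la[\partial_kM_j,v^k]Z,Z\ra\big|
\lesssim\|\nabla v\|_{L^\infty}n_j^2\lesssim\eta n_j^2 .
\]
The remaining terms containing $v$ add up to
\[
-2\la bu_j,\partial_k(v^ku_j)\ra-\int\dv((1+b)v)|u_j|^2\,dx
=-\int(1+2b)(\dv v)|u_j|^2\,dx=O(\eta n_j^2).
\]

\emph{Viscosity.} These terms equal
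\[
-2\eps\sum_kQ(\partial_kW_j)+\eps\int b\big(2u_j\cdot\Delta u_j+\Delta|u_j|^2\big)\,dx
\le-(c-C\eta)\,\eps4^jn_j^2 .
\]

\emph{Source.} As $M_j$ is uniformly bounded on $L^2$, the last term of
\eqref{block} contributes $O(n_jr_j)$, where
$r_j=2^{-j(\frac d2+1-s)}|G_j-F^j|_j$.

For small $\eta$ we obtain
\[
\frac{d\cL_j}{dt}+c(1+\eps4^j)\cL_j\le Cr_j\sqrt{\cL_j}.
\]
Divide by $\sqrt{\cL_j+\kappa}$, integrate in time and let
$\kappa\downarrow0$. Multiplying by $2^{j(\frac d2+1-s)}$, summing over
$j\ge J$ and using \eqref{Bhigh} gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Each $W=\partial_kU$ solves \eqref{lin} with $V=U$ and $G=0$. Lemma
\ref{high} gives
\begin{equation}\label{aphigh}
\sum_{j\ge J}2^j\Big(\sup_{[0,T]}|U_j|_j+(1+\eps4^j)\int_0^T|U_j|_j\,dt\Big)
\lesssim H(0)+\int_0^T\|U\|_X\|U\|_X^+\,dt .
\end{equation}
The last integrand is $O(\eta D)$ by \eqref{basic}. By Lemma \ref{prod},
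\[
\sum_{j<J}2^{j\frac dp}\|N_j\|_{L^p}
\lesssim\|(a,\nabla u)\|_{\frac dp,\frac d2}\|u\|_{\frac dp,\frac d2}
\lesssim\eta D .
\]
Multiply the inequality of Lemma \ref{low} by $2^{j(\frac dp-1)}$, sum over
$j<J$, and add \eqref{aphigh}. The resulting left side controls that of
\eqref{ap}. Indeed, for the term with $\Delta U$ we have
$4^j\lesssim\min(1,2^{2sj})$ when $j<J$, and $\sqrt\eps\,2^j\le1+\eps4^j$
when $j\ge J$. The right side is at most
$C\|U(0)\|_X+C\eta\int_0^TD\,dt$, and the last term is absorbed if $\eta$
is small.
\end{proof}

\subsection{Proof of global existence and uniqueness}

Decrease $\eta$ so that $\|U\|_X\le\eta$ implies
$\|a\|_{L^\infty}\le\frac12$, and let $\delta_0\le\eta/(2C_0)$.

\medskip\noindent\emph{Step 1: viscous solutions.}
Let $0<\eps\le1$. By \eqref{basic} and \eqref{Btame}, the map
$U\mapsto LU+\frac12B(U,U)$ from $X$ to $Y$ is Lipschitz on bounded sets.
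The heat flow is a strongly continuous contraction semigroup on $X$, and
$\|e^{\eps t\Delta}\|_{Y\to X}\lesssim1+(\eps t)^{-1/2}$. The contraction
principle therefore solves
\[
U^\eps(t)=e^{\eps t\Delta}U_0-\int_0^te^{\eps(t-t')\Delta}
\big(LU^\eps+\tfrac12B(U^\eps,U^\eps)\big)\,dt'
\]
in $\cC([0,T];X)$, with $T$ depending only on $\eps$ and a bound for
$\|U_0\|_X$. As long as $\|U^\eps\|_X\le\eta$, Proposition \ref{apriori}
gives $\|U^\eps\|_X\le\eta/2$. By continuity, $U^\eps$ is global and
satisfies \eqref{ap} for every $T$.

\medskip\noindent\emph{Step 2: comparison of two solutions.}
Let $0\le\eps\le\eps'\le1$. Let $V\in\cC([0,T];X)$ and
$V'\in L^\infty(0,T;X)\cap\cC([0,T];Y)$ solve \eqref{visc} with viscosities
$\eps$ and $\eps'$ and with the same data. Assume that $\|V\|_X\le\eta$,
$\|V'\|_X\le C_1$ and $\eps'\Delta V'\in L^1(0,T;Y)$. Then $W=V-V'$ solves
\eqref{lin} with
\[
G=\tfrac12B(W,W)+(\eps-\eps')\Delta V' .
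\]
By \eqref{Btame}, $\|G\|_Y\lesssim(1+C_1)\|W\|_Y+\eps'\|\Delta V'\|_Y$.
For $j\ge J$ we use Lemma \ref{high}. For $j<J$ we simply integrate
\eqref{lin} in time, using \eqref{basic} and \eqref{Blow}. Together,
\[
\|W(t)\|_Y\lesssim\int_0^t\big((1+C_1)\|W\|_Y+\eps'\|\Delta V'\|_Y\big)\,dt',
\]
and Gr\"onwall's lemma gives
\begin{equation}\label{stab}
\sup_{[0,T]}\|V-V'\|_Y\lesssim e^{C(1+C_1)T}\,\eps'\int_0^T\|\Delta V'\|_Y\,dt .
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
For $V=U^\eps$ and $V'=U^{\eps'}$, the right side of \eqref{stab} is
$O(e^{CT}\sqrt{\eps'})$ by \eqref{ap}. So, as $\eps\to0$, $U^\eps$
converges to some $U$ in $\cC([0,T];Y)$ for every $T$. Fatou's lemma gives
\eqref{main} and $\|U\|_X\le\eta/2$. The blocks $U_j$ are continuous in
time, so the convergence of the series in \eqref{main} implies
$U\in\cC(\R_+;X)$.

The convergence $U^\eps\to U$ is uniform, the gradients are bounded, and $L$
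is continuous from $Y$ to $\mathcal S'$. Hence $U$ solves \eqref{ER}, and the
equation shows that $\partial_tU\in\cC(\R_+;Y)$.

Finally, any solution $V'\in L^\infty(0,T;X)$ of \eqref{ER} is Lipschitz in
time with values in $Y$, again by the equation. Step 2 with $V=U$ and
$\eps=\eps'=0$ gives $V'=U$. \qed

\section{Proof of Theorem \ref{decay}}\label{S3}

In this section $U$ is the solution just constructed. Put
$\sigma_0=\frac dp-1$, $\bar\sigma=\frac{3d}p+1$, and
\[
E_\sigma=\|a\|_{\sigma,\frac d2+1}+\|u\|_{\sigma+1,\frac d2+2-s},\qquad
D_\sigma=\|a\|_{\sigma+2s,\frac d2+1}+\|u\|_{\sigma+1,\frac d2+2-s}.
\]
Thus $E_{\sigma_0}=\|U\|_X$ and $D_{\sigma_0}=D$. Except in the proof of
\eqref{mono}, constants may depend on $\sigma$ and $\sigma_1$. Since
$\sigma_1<\sigma_0$, \eqref{main} gives
$\|U(t)\|_X\lesssim\|U_0\|_X\lesssim\cX$.

\subsection{The evolution of the low-frequency Besov norm}

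\begin{proposition}\label{neg}
Let
\[
S_\sigma=\sup_{t\ge0}\ \sup_{j<J}\,
2^{j\sigma}\big(\|a_j\|_{L^p}+2^j\|u_j\|_{L^p}\big).
\]
Then $S_{\sigma_1}\lesssim\cX$.
\end{proposition}

\begin{proof}
For $\sigma\ge\sigma_0$ we have $S_\sigma\lesssim\sup_t\|U\|_X\lesssim\cX$.
For $\sigma_1\le\sigma<\sigma_0$, Lemma \ref{bony} gives
\[
\|N\|_{\dB^{\sigma+1}_{p,\infty}}
\lesssim\|u\|_{\dB^{d/p}_{p,1}}\|(a,\nabla u)\|_{\dB^{\sigma+1}_{p,\infty}}
\lesssim D\,(S_{\sigma+1}+\cX).
\]
Since $\int_0^\infty D\,dt\lesssim1$, Lemma \ref{low} yields
$S_\sigma\lesssim\cX+S_{\sigma+1}$. Finitely many steps complete the proof.
\end{proof}

\subsection{Time-decay estimates}

We first show that, if $\delta_0$ is small, then
\begin{equation}\label{mono}
\sup_{t\ge t_0}E_\sigma(t)+\int_{t_0}^\infty D_\sigma\,dt\lesssim E_\sigma(t_0)
\qquad(t_0\ge0,\ \sigma_0\le\sigma\le\bar\sigma).
\end{equation}
The left side is finite by \eqref{main}. We have
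$\|U\|_X^+\lesssim D_\sigma$ and, by Lemma \ref{prod},
\[
\sum_{j<J}2^{j(\sigma+1)}\|N_j\|_{L^p}\lesssim\|U\|_XD_\sigma+DE_\sigma,
\]
uniformly in this range of $\sigma$. Apply Lemma \ref{low} with the weights
$2^{j\sigma}$, and \eqref{aphigh}, starting from time $t_0$. This bounds the
left side of \eqref{mono} by
\[
CE_\sigma(t_0)+C\int_{t_0}^\infty\big(\|U\|_XD_\sigma+DE_\sigma\big)\,dt .
\]
By \eqref{main}, the integral is at most $C\delta_0$ times that left side,
and \eqref{mono} follows.

Next we claim that
\begin{equation}\label{Edecay}
E_\sigma(t)\lesssim\cX(1+t)^{-\gamma},\qquad
\gamma=\frac{\sigma-\sigma_1}{2s},\qquad\sigma_1<\sigma\le\bar\sigma .
\end{equation}
Split the low frequencies at $2^{2sj}=1/\lambda$, and use Proposition
\ref{neg} below that level. This gives
\begin{align}
E_\sigma&\lesssim(1+\lambda)D_\sigma+\lambda^{-\gamma}\cX
&&(\lambda>0,\ \sigma\ge\sigma_0),\label{split1}\\
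E_\sigma&\lesssim\lambda^{\frac{\sigma_0-\sigma}{2s}}E_{\sigma_0}
+\lambda^{-\gamma}\cX&&(\lambda\ge1,\ \sigma<\sigma_0).\label{split2}
\end{align}
Let $\sigma\ge\sigma_0$. For $\kappa\in(0,1)$ and $t\ge1/\kappa$, use
\eqref{mono} twice and \eqref{split1} with $\lambda=\kappa t$:
\[
E_\sigma(2t)\le\frac Ct\int_t^{2t}E_\sigma\,dt'
\le C\kappa E_\sigma(t)+C(\kappa t)^{-\gamma}\cX .
\]
Choose $\kappa$ with $2^\gamma C\kappa\le\frac12$. Then
$\Phi(t)=t^\gamma E_\sigma(t)$ satisfies
$\Phi(2t)\le\frac12\Phi(t)+C'\cX$ for $t\ge1/\kappa$. Also
$E_\sigma\lesssim\cX$ at all times, so $\Phi\lesssim\cX$ on $[0,2/\kappa]$.
Iteration proves \eqref{Edecay} for $\sigma\ge\sigma_0$. For
$\sigma<\sigma_0$, take $\lambda=1+t$ in \eqref{split2}.

Now \eqref{da} follows because
$\|a\|_{\dB^\sigma_{p,1}}\lesssim E_\sigma$ for $\sigma\le\frac dp+1$.
Likewise \eqref{dh} follows because $H\le E_{\bar\sigma}$ and
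$\bar\sigma-\sigma_1\ge2(\sigma_0-\sigma_1)$.

\subsection{The decay of the velocity}

Let $\sigma_1+1<\sigma\le\frac dp$. The function
$y=\|u\|_{\dB^\sigma_{p,1}}$ satisfies $y\lesssim E_{\sigma-1}\lesssim\cX$.
By Lemma \ref{bony}, $\|u\cdot\nabla u\|_{\dB^\sigma_{p,1}}\lesssim Dy$, so
the velocity equation gives
\[
e^ty(t)\lesssim\cX+\int_0^te^{t'}
\big(\|a\|_{\dB^{\sigma+2s-1}_{p,1}}+Dy\big)\,dt' .
\]
Gr\"onwall's lemma removes the term $Dy$, since
$\int_0^\infty D\,dt\lesssim1$. Inserting \eqref{da} yields \eqref{du}. For
$\frac dp<\sigma\le\frac dp+2-s$, we conclude from
$\|u\|_{\dB^\sigma_{p,1}}\lesssim\|u\|_{\dB^{d/p}_{p,1}}+E_{\bar\sigma}$ and
\eqref{Edecay}. \qed

\section{Appendix}

All scalar functions below belong to $\dB^{d/p}_{p,1}$, so they are the
uniform sums of their blocks. Given $j$, write $f^<=\sum_{i<j-2}f_i$ and
$f^>=f-f^<$. The map $f\mapsto f^<$ is convolution with a kernel of fixed
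$L^1$ norm. The spectra of $f^<$, $g^<$ and $f^<g^<$ lie in
$\{|\xi|\le\frac232^j\}$, so $\Dj$ annihilates these three functions.

\begin{lemma}\label{prod}
Locally uniformly in $\theta>0$,
\[
\sum_{j<J}2^{j\theta}\|\Dj(fg)\|_{L^p}
\lesssim\|f\|_{L^\infty}\|g\|_{\theta,\frac d2}
+\|g\|_{L^\infty}\|f\|_{\theta,\frac d2}.
\]
\end{lemma}

\begin{proof}
We have $\Dj(fg)=\Dj(fg^>+f^>g^<)$ and
\[
\sum_{j<J}2^{j\theta}\|g^>\|_{L^p}
\lesssim\sum_i2^{\theta\min(i,J)}\|g_i\|_{L^p}
\lesssim\|g\|_{\theta,\frac d2},
\]
and similarly for $f^>$.
\end{proof}

The next lemma is the only place where the upper bounds in \eqref{p} are
used.

\begin{lemma}\label{comm}
Assume \eqref{p}, let $\tau\ge\frac d2$, and write
$\|\cdot\|_\tau=\|\cdot\|_{\frac dp,\tau}$. For $1\le k\le d$,
\[
\sum_{j\ge J}2^{j\tau}\Big(\|\partial_k[\Dj,\beta]f\|_{L^2}
+\|\Dj(f\partial_k\beta)\|_{L^2}\Big)
\lesssim\|\beta\|_{\tau+1}\|f\|_\tau^++\|\beta\|_{\tau+1}^+\|f\|_\tau .
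\]
\end{lemma}

\begin{proof}
Let $\frac1p+\frac1q=\frac12$,
$\|\cdot\|_*=\|\cdot\|_{L^q}+\|\cdot\|_{L^\infty}$ and
$\delta_yf=f(\cdot-y)-f$. Since $q\ge\max(p,d)$, Bernstein's inequalities
give
\[
\|\nabla f_i\|_*\lesssim2^{i\frac dp}\|f_i\|_{L^p}\quad(i<J),\qquad
\|f_i\|_*\lesssim2^{i\frac d2}\|f_i\|_{L^2}\quad(i\ge J).
\]
Summing these bounds, and the same bounds for $\beta$, we get
\begin{equation}\label{diff}
\|\nabla\beta\|_*\lesssim\|\beta\|_{\tau+1},\qquad
\|\delta_y\beta\|_*\lesssim|y|\,\|\beta\|_{\tau+1},\qquad
\|\delta_yf\|_*\lesssim(1+|y|)\|f\|_\tau .
\end{equation}

Fix $j\ge J$ and let $K$ be $h^j$ or $\partial_kh^j$. As $\int K=0$, the
identity of \cite{CET} reads
\[
R_K(f,g):=K*(fg)-f\,(K*g)-g\,(K*f)=\int K(y)\,\delta_yf\,\delta_yg\,dy .
\]
The first expression shows that $R_K(f^<,g^<)=0$, so
$R_K(f,g)=R_K(f,g^>)+R_K(f^>,g^<)$. Let $p_i=p$ for $i<J$, let $p_i=2$ for
$i\ge J$, and put $\Sigma_jf=\sum_{i\ge j-2}\|f_i\|_{L^{p_i}}$. H\"older's
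inequality, applied to each block of $g^>$ and $f^>$ in the second
expression, gives
\begin{equation}\label{RK}
\|R_K(f,g)\|_{L^2}\lesssim\int|K(y)|
\big(\|\delta_yf\|_*\,\Sigma_jg+\|\delta_yg\|_*\,\Sigma_jf\big)\,dy .
\end{equation}

The two quantities to be estimated are
\begin{align*}
\partial_k[\Dj,\beta]f&=f\,\partial_k\beta_j-f_j\,\partial_k\beta
+R_{\partial_kh^j}(\beta,f),\\
\Dj(f\partial_k\beta)&=f\,\partial_k\beta_j+f_j\,\partial_k\beta
+R_{h^j}(\partial_k\beta,f).
\end{align*}
In the explicit products we take the $j$-th block in $L^2$ and the other
factor in $L^\infty$. For the remainders we use \eqref{diff}, \eqref{RK}
and, since $j\ge J$,
\[
\int(1+|y|)|h^j|\lesssim1,\qquad\int|y||\nabla h^j|\lesssim1,\qquad
\int(1+|y|)|\nabla h^j|\lesssim2^j .
\]
As $2^j\Sigma_j\beta\lesssim\Sigma_j\nabla\beta$, both quantities have $L^2$
norm
\[
\lesssim\|\beta\|_{\tau+1}\,\Sigma_jf+\|f\|_\tau\,\Sigma_j\nabla\beta .
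\]
Finally, $\tau>0$ gives
$\sum_{j\ge J}2^{j\tau}\Sigma_jf\lesssim\|f\|_\tau^+$ and
$\sum_{j\ge J}2^{j\tau}\Sigma_j\nabla\beta\lesssim\|\beta\|_{\tau+1}^+$.
\end{proof}

\begin{lemma}\label{bil}
Let $V=(b,v)\in X$ and $W=(a,u)\in Y$. For $j\ge J$, define $F^j$ by
\[
\Dj B(V,W)=\partial_k(v^kW_j)+(\dv(bu_j),0)+F^j .
\]
Then
\begin{align}
\sum_{j<J}|\Dj B(V,W)|_j&\lesssim\|V\|_X\|W\|_Y,\label{Blow}\\
\sum_{j\ge J}|F^j|_j&\lesssim\|V\|_X\|W\|_Y^++\|V\|_X^+\|W\|_Y.\label{Bhigh}
\end{align}
If moreover $W\in X$, then
\begin{equation}\label{Btame}
\|B(V,W)\|_Y\lesssim\|V\|_X\|W\|_Y+\|V\|_Y\|W\|_X .
\end{equation}
\end{lemma}

\begin{proof}
We use the second line of \eqref{B}, whose first component is a divergence.
For $j<J$, it shows that $|\Dj B(V,W)|_j$ is bounded by a sum of terms
$C2^{jd/p}\|\Dj(fg)\|_{L^p}$, where $f$ is a component of $V$ or $\nabla v$
and $g$ is a component of $W$. Lemma \ref{prod} gives \eqref{Blow}. Next,
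\[
F^j=\Big(\partial_k[\Dj,v^k]a+\partial_k[\Dj,b]u^k,\ \
\partial_k[\Dj,v^k]u+\Dj(u\cdot\nabla v-u\dv v)\Big).
\]
Lemma \ref{comm}, with $\tau=\frac d2$ for the first component and
$\tau=\frac d2+1-s$ for the second, gives \eqref{Bhigh}. For $j\ge J$ we
also have
\[
\big|\partial_k(v^kW_j)+(\dv(bu_j),0)\big|_j
\lesssim\big(\|\nabla V\|_{L^\infty}+2^j\|V\|_{L^\infty}\big)|W_j|_j .
\]
Together with \eqref{Blow} and \eqref{Bhigh}, this proves \eqref{Btame}.
\end{proof}

The last lemma is a standard product law (cf.\ \cite{BCD,XX}). It is used
only in Section \ref{S3}.

\begin{lemma}\label{bony}
Let $p\ge2$. If $r=\infty$ and $-\frac dp\le\theta<\frac dp$, or if $r=1$
and $-\frac dp<\theta\le\frac dp$, then
\[
\|fg\|_{\dB^\theta_{p,r}}\le C_\theta\|f\|_{\dB^{d/p}_{p,1}}\|g\|_{\dB^\theta_{p,r}}.
\]
\end{lemma}

\begin{proof}
With $\dot S_i=\sum_{l<i}\dot\Delta_l$, Bony's decomposition is
\[
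fg=\sum_i(\dot S_{i-1}f)g_i+\sum_i(\dot S_{i-1}g)f_i+\sum_{|i-l|\le1}f_ig_l .
\]
The terms of the first two sums have spectrum in $\{|\xi|\sim2^i\}$. For
them it suffices to note that
$\|\dot S_{i-1}f\|_{L^\infty}\lesssim\|f\|_{\dB^{d/p}_{p,1}}$ and
$\|\dot S_{i-1}g\|_{L^\infty}\lesssim2^{i(\frac dp-\theta)}\|g\|_{\dB^\theta_{p,r}}$.
In the third sum, $\Dj(f_ig_l)=0$ unless $j\le i+3$. Bernstein's inequality
from $L^{p/2}$ to $L^p$ gives
\[
2^{j\theta}\|\Dj(f_ig_l)\|_{L^p}\lesssim
2^{(j-i)(\theta+\frac dp)}\,2^{i\frac dp}\|f_i\|_{L^p}\,
\|g\|_{\dB^\theta_{p,\infty}} .
\]
Take the $\ell^r$ norm in $j\le i+3$ and sum over $i$.
\end{proof}

\end{document}
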